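\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{theorem}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uz}{\underline{z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cusp}{\mathcal{C}usp}
\newcommand{\Red}{\mathcal{R}ed}
\newcommand{\Tan}{\mathcal{T}an}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\newcommand{\pf}{\noindent{\bf Proof:}\par}

\begin{document}

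\title{Quadratic invariants of surfaces out of reducible and cuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: Rational curve, cusp, Witt ring, real symplectic manifold.}
\footnotetext{AMS Classification: 14N10, 14N35, 11E81, 53D45, 14P99.}}

{\bf Abstract:}

Welschinger proved the invariance of a signed count of the cuspidal, reducible and
tangent members of a one parameter family of real rational curves. We extend this theorem
to fields of characteristic different from $2$ and $3$. The count then takes its values in
the Witt ring, and the cuspidal curves must be given an extra factor $\langle 3 \rangle$,
which cannot be seen over $\R$. On a rational surface, the invariant is the product of the
quadratic Euler characteristic and the quadratic count of rational curves through one more
point. The result applies to plane curves of every degree and, in characteristic zero, to
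del Pezzo surfaces apart from a few low degree cases. A topological version of the proof
removes the restrictions on the class and on the number of real points from the original
theorem on real symplectic $4$-manifolds.

\section*{Statement of the results}

Let $(X,\omega,c_X)$ be a closed real symplectic $4$-manifold, and denote by $(\R X)_j$ the
components of its real part. Fix $d \in H_2(X;\Z)$ with $(c_X)_* d = -d$ and
$c_1(X)d \geq 2$, a real configuration $\ux$ of $c_1(X)d-2$ points, and a line
$T_i \subset T_{x_i}\R X$ at each real point $x_i$ of $\ux$. Let $r_j$ be the number of
points of $\ux$ on $(\R X)_j$ and $r = (r_j)$. For a generic tame real almost complex
structure $J$, the real rational $J$-holomorphic curves in the class $d$ through $\ux$
depend on one parameter. The cuspidal ones, the reducible ones and those tangent to some
$T_i$ form three finite sets $\Cusp$, $\Red$ and $\Tan$. Welschinger \cite{Wels2} introduced
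the integer
\begin{equation}
\label{eqreal}
\Gamma^d_r(J,\ux) = \sum_{C \in \Cusp \cup \Tan} (-1)^{m(C)} -
\sum_{C \in \Red} (-1)^{m(C)} \mult(C),
\end{equation}
where $m(C)$ counts the isolated real double points of $C$ and $\mult(C)$ the real points
common to its two components. His Theorem 0.1 states that this integer is independent of
$(J,\ux)$, provided $r \neq 0$ and $c_1(X)d \neq 4$. In \cite{Wels3} he showed that it
vanishes for the hyperboloid, and that for the plane it equals the invariant $\chi^d_{r+1}$
of \cite{Wels1}, which counts real rational curves through one more real point with the sign
$(-1)^{m(C)}$. The cuspidal curves alone do not give an invariant, see \cite{Shu}. The
invariants $\chi^d_r$ have since been extended to other fields by Levine \cite{Lev1} and by
Kass, Levine, Solomon and Wickelgren \cite{KLSW1}, \cite{KLSW2}. Our main purpose is to do the
same for $\Gamma^d_r$.

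Let $k$ be a field of characteristic different from $2$ and $3$, $W(k)$ its Witt ring, and
$S$ a smooth projective geometrically connected surface over $k$. Let $d$ be a Galois
invariant numerical class of curves on $S_{\bar k}$ such that $n = c_1(S)d - 2 \geq 0$. The
role of $r$ is now played by an \'etale algebra $A = \prod k_i$ of degree $n$. A
{\it configuration} of type $A$ is a point $\ux \in S(A)$ whose $n$ geometric points are
distinct. It consists of closed points $x_i$ with residue fields $k_i$, and is a $k$-point
of the Weil restriction $Y = \Res_{A/k} S$. We call $\ux$ {\it admissible} if every genus
zero stable map of class $d$ over $\bar k$, whose $n$ marked points are sent to $\ux$, is
birational onto its image and of one of the following types.

1) It is an immersion of $\PP^1$.

2) It is a map from $\PP^1$ which is an immersion except at one point, where it has an
ordinary cusp. Its image is smooth at $\ux$.

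3) It has two immersed components, of classes $d_1$ and $d_2$, which are transversal at the
node of the source and carry $c_1(S)d_1-1$ and $c_1(S)d_2-1$ marked points. Its image is
smooth at $\ux$.

This condition replaces the genericity of $(J,\ux)$. Choose at each $x_i$ a line
$T_i \subset T_{x_i}S$, defined over $k_i$, and tangent to none of the finitely many curves
above which are of type 2 or 3 or are singular at a point of $\ux$. Denote by $\Cusp$ and
$\Red$ the sets of Galois orbits of image curves of types 2 and 3, and by $\Tan$ the set of
Galois orbits of pairs made of a curve and a point of $\ux$ where it has the prescribed
tangent. Each element $C$ of these sets has a field of definition $k(C)$, separable over $k$.

The sign $(-1)^{m(C)}$ is replaced, as in \cite{Lev1}, by the {\it weight}
$$w(C) = \prod_\zeta \Nm_{k(\zeta)/k(C)}(\Delta_\zeta)^{\mu_\zeta} \in k(C)^*/k(C)^{*2}.$$
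Here $\zeta$ runs over the closed points of the scheme of unordered pairs of distinct points
of the normalization with the same image, $\mu_\zeta$ is the length of this scheme at
$\zeta$, and $k(\zeta)(\sqrt{\Delta_\zeta})$ is the field over which both points of the pair
are defined. If $C$ has only nodes and cusps, the $\zeta$ are the nodes and $\mu_\zeta = 1$.
For $C \in \Red$, the normalizations of the two components have an \'etale fibre product
over $S$, and $\mult(C) \in W(k(C))$ is defined to be its trace form. We set
$$\Gamma^d_A(\ux,\underline{T}) = \sum_{C \in \Cusp} \Tr \langle 3w(C) \rangle +
\sum_{C \in \Tan} \Tr \langle w(C) \rangle -
\sum_{C \in \Red} \Tr \big( \langle w(C) \rangle \mult(C) \big) \in W(k),$$
the traces being taken from $k(C)$ to $k$. For $k = \R$, the signature of this class is given
by the formula (\ref{eqreal}).

Two more objects are needed to give its value. The sum of the $\Tr\langle w(C)\rangle$ over
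the rational curves through $\ux$ and one more point $y$ defines an unramified Witt class
$N^d_{A \times k}(\ux,y)$ on $Y \times S$. This is the invariant of \cite{KLSW1}, see
Proposition \ref{propN}. Next, for an unramified Witt class $\alpha$ on $S$, put
$$\chi(S,\alpha) = \sum_{v(y) = 0} \Tr_{k(y)/k} \big( \langle \det d_y v \rangle \,
\alpha(y) \big),$$
where $v$ is a vector field with values in a line bundle, having simple zeros. This does not
depend on $v$, see \S \ref{subsecteuler}. The class $\chi(S) = \chi(S,1)$ is the image in
$W(k)$ of the quadratic Euler characteristic of $S$, see \cite{Lev2}.

\begin{theo}
\label{maintheo}
Let $S$ be a smooth projective geometrically connected surface over a field $k$ of
characteristic different from $2$ and $3$, and let $c_1(S)d \geq 2$. For every admissible
configuration $\ux$ of type $A$,
$$\Gamma^d_A(\ux,\underline{T}) = \chi \big( S, N^d_{A \times k}(\ux, \cdot) \big).$$
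This class is independent of $\underline{T}$, and is the same for two admissible
configurations joined in $Y$ by a chain of $k$-rational curves. If $S$ is $k$-rational, it
is independent of $\ux$ and $\underline{T}$, the class $N^d_{A \times k}$ is constant, and
$$\Gamma^d_A = \chi(S) \, N^d_{A \times k}.$$
\end{theo}

The next proposition shows that the hypothesis is satisfied in the main cases of interest.

\begin{prop}
\label{propadm}
The admissible configurations form a dense open subset of $Y$ in the following cases.

1) $S = \PP^2$, for every degree $d$ and every characteristic different from $2$ and $3$.

2) The characteristic is zero, $S$ is a del Pezzo surface, $d$ is not twice the class of a
$(-1)$-curve, and one of the following holds:

a) $K_S^2 \geq 3$;

b) $K_S^2 = 2$, and either $d \neq -K_S$ or the branch quartic has no hyperflex;

c) $K_S^2 = 1$, $c_1(S)d \geq 4$ and $|-K_S|$ has no cuspidal member.
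\end{prop}

\begin{cor}
\label{corplane}
For the plane, $\Gamma^d_A = N^d_{A \times k}$. For $\PP^1 \times \PP^1$, $\Gamma^d_A = 0$.
For the plane blown up along an \'etale subscheme with algebra $A'$,
$\Gamma^d_A = (1 - \Tr_{A'/k}\langle 1 \rangle) N^d_{A \times k}$.
\end{cor}

The first two formulas extend those of \cite{Wels3} from $\R$ to $k$. The classes
$N^d_{A \times k}$ are computed for del Pezzo surfaces of degree at least six in \cite{BRW}.
We do not treat the characteristics $2$ and $3$, and we do not settle the existence of
admissible configurations outside the cases of Proposition \ref{propadm}.

The proof of Theorem \ref{maintheo} uses no wall crossing. It compares two computations of an
Euler number on the universal curve. In the symplectic setting this comparison also reaches
the cases left out of \cite{Wels2}, among them the case $r = 0$, which is posed as an open
problem in Remark 3.5 of that paper. When $r = 0$, the set $\Red$ may contain pairs of
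conjugate curves, and we count them by the same formula (\ref{eqreal}). One new term is needed
when $c_1(X)d = 2$. In that case, let $D^d(J)$ be the number of isolated real double points
minus the number of non isolated ones, summed over the real rational $J$-holomorphic curves
$C'$ with $2[C'] = d$. If $c_1(X)d > 2$, put $D^d(J) = 0$. Let $r^j$ be obtained from $r$ by
adding one to $r_j$.

\begin{theo}
\label{theosymp}
For every closed real symplectic $4$-manifold, every class $d$ with $c_1(X)d \geq 2$, every
$r$ and every generic $(J,\ux)$,
$$\Gamma^d_r(J,\ux) + D^d(J) = \sum_j \chi((\R X)_j) \, \chi^d_{r^j}.$$
In particular, the left hand side is independent of $J$, of $\ux$ and of the lines $T_i$, and
is invariant under deformation of $(X,\omega,c_X)$.
\end{theo}

In the first paragraph we describe the family of rational curves through an admissible
configuration and prove Proposition \ref{propadm}. The second one gathers the tools on Witt
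classes. Theorem \ref{maintheo} is proved in the third paragraph and Theorem \ref{theosymp} in
the fourth.

\tableofcontents

\section{Moduli space of rational curves through an admissible configuration}
\label{sectmoduli}

\subsection{Local study of the cusp}

The following computation is the source of the factor $3$. It will serve for both theorems.

\begin{lemma}
\label{lemmacusp}
Let $f(s,t)$ be a germ of map from the plane to the plane, either formal over a field of
characteristic different from $2$ and $3$, or real and sufficiently differentiable. Assume that
$$f(0,t) = (at^2 + O(t^3), bt^3 + O(t^4)) \quad \text{and} \quad
\partial_s f(0,t) = (\lambda + O(t)) \, \partial_t f(0,t)/t,$$
where $O(t)$ in the second formula is a scalar function and $ab\lambda \neq 0$. Then:

1) $\det(\partial_t f, \partial_s f) = s \, g(s,t)$ with $g(0,0) = -6ab\lambda^2$.

2) The map $\partial_t f$ has a simple zero at the origin, with Jacobian $6ab\lambda$ in the
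coordinates $(t,s)$.

3) In the formal case, $f(s,\cdot)$ identifies a unique pair $\{t_1,t_2\}$ near the origin, and
$(t_1-t_2)^2 = -12\lambda s + O(s^2)$. In the real case, it identifies two distinct real
parameters near the origin exactly when $\lambda s < 0$.

4) In the real case, a point $(0,y)$ with $y \neq 0$ small has a unique preimage near the
origin, and this preimage satisfies $\lambda s < 0$.
\end{lemma}

\pf
The hypotheses give
$$f = \big( at^2 + 2a\lambda s + O(t^3,st,s^2), \; bt^3 + 3b\lambda st + O(t^4,st^2,s^2) \big).$$
Hence $\partial_t f = (2at + O(s,t^2), 3b\lambda s + O(t^2,st,s^2))$, which proves 2). The
determinant in 1) vanishes for $s = 0$, and equals $-6ab\lambda^2 s + O(s^2)$ for $t = 0$.

Put $p = t_1+t_2$ and $q = t_1t_2$. The two components of $(f(s,t_1)-f(s,t_2))/(t_1-t_2)$ are
functions of $(p,q,s)$. Their linear parts are $ap$ plus a combination of $q$ and $s$, and
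$-bq + 3b\lambda s$. They vanish together on a curve $p = O(s)$, $q = 3\lambda s + O(s^2)$,
and 3) follows since $(t_1-t_2)^2 = p^2-4q$.

Finally, the first component of $f$ vanishes along a curve $s = -t^2/(2\lambda) + O(t^3)$. On
this curve the second one is $-bt^3/2 + O(t^4)$, which gives 4). $\square$

\subsection{The universal curve}

Let $\ux$ be admissible. Denote by $B$ the space of stable maps of class $d$ through $\ux$. It
is defined over $k$, the marked points $\uz$ being indexed by the geometric points of $\ux$.
These maps have no automorphisms, so that there is a universal curve $\pi : \cU \to B$ with
an evaluation map $f : \cU \to S$. Let $\Sigma \subset \cU$ be the divisor of marked points and
$F_{cusp}$ the union of the fibres of type 2.

\begin{lemma}
\label{lemmauniv}
Over $\bar k$, the admissible configurations form an open subset $U$ of $S^n$, over which the
space of $n$-pointed stable maps is smooth of relative dimension one. For $\ux \in U$, the
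surface $\cU$ is smooth and projective, the locus $F_{cusp}$ consists of finitely many fibres,
and the Jacobian $\Jac(f)$ has divisor $\Sigma + F_{cusp}$.
\end{lemma}

\pf
A stable map close to one of the types 1, 2, 3 is again of one of these types. The space of
stable maps is proper, hence $U$ is open.

Let $u : C \to S$ be a point of $B$, with normal sheaf $\cN_u$. The tangent space and the
obstruction space of $B$ at $u$ are $H^0$ and $H^1$ of $\cN_u(-\uz)$. In types 1 and 3, $\cN_u$
is the line bundle $\omega_C \otimes u^*\omega_S^{-1}$. Then $\cN_u(-\uz)$ has degree zero on
each component, so it is trivial. In type 2, $\cN_u(-\uz)$ is the sum of $\cO(-1)$ and a sheaf
of length one, generated by $du(t^{-1}\partial_t)$ for a coordinate $t$ centered at the cusp. In
all cases $h^0 = 1$ and $h^1 = 0$, which proves the smoothness of the moduli space over $U$.

In types 1 and 3, a generator of $H^0$ vanishes simply at $\uz$ and nowhere else. As it does
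not vanish at the node, the node is smoothed to first order, so $\cU$ is smooth. This generator
is the restriction of $\Jac(f)$ to the fibre.

In type 2 the generator is the torsion section. Thus $\Jac(f)$ vanishes on the fibre, and
Lemma \ref{lemmacusp} applies with a local parameter $s$ of $B$. The restriction of
$\Jac(f)/s$ to the fibre is a section of a line bundle of degree $n$. It is non zero at the
cusp. It vanishes at the $n$ marked points, because $f$ contracts $\Sigma$. So these zeros are
simple and there is no other. $\square$

\subsection{The discriminant of the double points}

As in \cite{KLSW2}, the orientation we need comes from the double points of the curves. For
$b \in B$ of type 3, let $\Delta_b \in k(b)^*/k(b)^{*2}$ be the discriminant of the two branches
at the node of the source.

\begin{lemma}
\label{lemmatheta}
The base of any family of maps of types 1, 2, 3 carries a line bundle $\cL$ and a section
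$\theta$ of $\cL^2$, which are compatible with base change and do not depend on the marked
points. For $b \in B$ with image curve $C$, we have up to squares:

1) $\theta(b) = w(C)$ in type 1;

2) $\theta = -12\lambda \, w(C) s + O(s^2)$ in type 2, with the notation of Lemma \ref{lemmacusp};

3) $\theta(b) = w(C)\Delta_b$ in type 3.
\end{lemma}

\pf
In the relative Hilbert scheme of subschemes of length two of the fibres, let $Z$ be the closed
subscheme of those on which the map is constant. It is locally defined by two equations. It is
finite over the base, since the maps are birational. No point of $Z$ is concentrated at the node
of a fibre, since the map is an embedding near this node. Along $Z$ the Hilbert scheme is
therefore flat over the base, with Cohen--Macaulay fibres of dimension two. Hence $Z$ is flat.

The universal subscheme is a double cover of $Z$, whose discriminant is a section of the square
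of a line bundle. Let $\theta$ be its norm from $Z$ to the base. Over a field, the norm of a
function on a finite scheme is the product of the norms of its values, raised to the lengths of
the local rings. This proves 1).

In type 2, work over the completed local ring of $B$ at $b$. By Lemma \ref{lemmacusp}, the part
of $Z$ passing through the cusp is a section, with discriminant $-12\lambda s + O(s^2)$. The rest
of $Z$ contributes a unit whose value at $b$ is $w(C)$.

In type 3, normalizing the source adds to $Z$ the pair $\{z_1,z_2\}$ lying over the node, whose
discriminant is $\Delta_b$. If another branch passes through the image of the node, the
normalization also changes the pairs containing the node into pairs containing exactly one of
$z_1$, $z_2$. The two points of such a pair cannot be exchanged by an automorphism fixing $b$,
so these pairs have trivial discriminant before and after. $\square$

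\subsection{Proof of Proposition \ref{propadm}}

We work over $\bar k$, and call $e(C) = c_1(S)[C]$ the degree of a curve. Consider the following
assertions.

(A) The irreducible rational curves of degree $e$ form a family of dimension at most $e-1$.

(B) The non immersed ones of class $d$ form a family of dimension at most $n$, and those which
do not have a single non immersive point, an ordinary cusp, form a family of dimension less
than $n$.

(C) The pairs of distinct irreducible rational curves with total class $d$, which are not
transversal or not both immersed, form a family of dimension less than $n$.

They imply the proposition. Indeed, let $m_1C_1 + \dots + m_hC_h$ be the image cycle of a stable
map through a general $\ux$. By (A), $n \leq \sum (e(C_j)-1)$, that is
\begin{equation}
\label{eqdim}
h + \sum_j (m_j-1) \, e(C_j) \leq 2.
\end{equation}
So the cycle is an irreducible reduced curve, or a sum $C_1+C_2$ where $C_j$ contains exactly
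$e(C_j)-1$ points of $\ux$, or twice a curve of degree one. The last case is excluded by our
hypotheses. A family of dimension less than $n$ has no member through $\ux$, and the members
through $\ux$ of a family of dimension $n$ are smooth at $\ux$. It follows that no component of
the source is contracted, and (B), (C) show that $\ux$ is admissible.

Let $S = \PP^2$. Rational curves are given by triples of binary forms, hence (A). Lines and
conics are smooth. For forms of degree at least three, the $3$-jet at one point, or the $1$-jets
at two points, may be prescribed freely. Letting these points vary, we find that the non immersed
maps have codimension one, and that those with two non immersive points, or with one which is not
an ordinary cusp, have codimension two. This proves (B), and (C) for non immersed components.
Tangency of the two components has codimension one because $PGL_3$ is transitive on pointed lines.

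Now let $S$ be a del Pezzo surface in characteristic zero. We use a lemma of Arbarello and
Cornalba \cite{AC}: at a general member $u$ of a family of distinct curves, parametrized
birationally, the tangent space of the family injects into the space of sections of $\cN_u$ modulo
torsion. This sheaf is $\cO(e-2-\kappa)$, where $\kappa$ is the total order of vanishing of $du$.
A family of positive dimension thus has dimension at most $e-1-\kappa$. This gives (A) and the
first part of (B).

For the second part of (B), suppose first that $n \leq 1$, so that $K_S^2 \geq 2$. By the Hodge
index theorem and the adjunction formula, curves of class $d$ have arithmetic genus at most one,
and there is nothing to prove. Suppose that $n \geq 2$, and consider an $n$-dimensional family of
non immersed curves. Then $\kappa = 1$, and the tangent space is all of $H^0(\cO(n-1))$. If the
cusps were not ordinary, we could write locally $u = (x_0 + t^2, y_0 + y_2t^2 + O(t^4))$, with
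coefficients depending on the parameters. For every direction $\partial_s$ in the family, the
corresponding section $\det(\partial_t u/t, \partial_s u)$ would have no linear term in $t$. But
$\cO(n-1)$ has a section with a simple zero at $t=0$, a contradiction.

It remains to prove (C). A rational curve of degree one is a $(-1)$-curve or, if $K_S^2 = 1$, a
singular member of $|-K_S|$. By hypothesis it is immersed. In degree $e \geq 2$, the non immersed
curves form a family of dimension at most $e-2$, and the immersed ones have a globally generated
normal bundle. The evaluation map of the family of immersed curves is therefore smooth, and its
general member is transversal to any given immersed curve. This proves (C) unless both components
have degree one. In that case $K_S^2 \geq 2$ and they are $(-1)$-curves. These can be tangent only
if $K_S^2 = 2$ and their sum is the preimage of the tangent line at a hyperflex of the branch
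quartic. $\square$

\section{Degrees and Euler numbers in the Witt ring}

For a smooth variety $V$, let $W_{nr}(V) \subset W(k(V))$ be the ring of {\it unramified}
classes, those whose second residues along all divisors vanish. The Witt ring of a local ring of
$V$ injects into $W(k(V))$, and its image consists of the classes unramified on this local ring
\cite{Oj}, \cite{OP}. Unramified classes thus have values at points, and can be pulled back by any
morphism of smooth varieties. For projective $V$, the ring $W_{nr}(V)$ is a birational invariant,
and $W_{nr}(\PP^m) = W(k)$.

\subsection{The class $N^d_{A \times k}$}

This subparagraph follows \cite{KLSW1}. We include the argument because our hypotheses are not
the same.

\begin{lemma}
\label{lemmadegree}
Let $g : M \to V$ be a finite, generically \'etale morphism of smooth varieties, and $\theta$ a
section of the square of a line bundle $\cL$ with the same divisor as $\Jac(g)$. Then there is a
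class $\deg(g) \in W_{nr}(V)$ whose value at any point $y$ over which $g$ is \'etale is
$\sum_{g(q) = y} \Tr_{k(q)/k(y)} \langle \theta(q) \rangle$.
\end{lemma}

\pf
The morphism $g$ is flat, and the divisor of $\Jac(g)$ is its different. So
$(\xi,\xi') \mapsto \Tr(\xi\xi'/\theta)$ is a non degenerate symmetric bilinear form on the vector
bundle $g_*\cL$. Its class has the required values. $\square$

\begin{prop}
\label{propN}
Assume that there is an admissible configuration over $\bar k$. Then there is a class
$N^d_{A \times k} \in W_{nr}(Y \times S)$ such that, for $\ux$ admissible and $y \in S$ outside
$\ux$ and $f(F_{cusp})$,
$$N^d_{A \times k}(\ux,y) = \sum_{f(q) = y} \Tr_{k(q)/k(y)} \langle \theta(\pi(q)) \rangle.$$
\end{prop}

By Lemma \ref{lemmatheta}, for general $y$ this is the weighted count of rational curves announced
in the introduction.\\

\pf
Over $\bar k$, let $p_j : S^{n+1} \to S^n$ forget the $j$th point, and let $U'$ be the union of the
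$p_j^{-1}(U)$ with the diagonals removed. No divisor of $S^{n+1}$ is a pull back by all the $p_j$,
so the complement of $U'$ has codimension at least two. Since $U'$ is invariant under permutations
and under the Galois group, it descends to an open subset of $Y \times S$. Let $ev : M \to U'$ be
the evaluation map of the corresponding form over $k$ of the space of stable maps with $n+1$ marked
points.

Over $p_j^{-1}(U)$, the space $M$ is an open part of the universal curve over the space of
$n$-pointed maps. By Lemma \ref{lemmauniv} it is smooth over $U$, and $ev$ restricts to $f$ over
each $\ux \in U$. The map $f$ contracts only $\Sigma$, so the proper map $ev$ is finite. The section
$\theta$ is defined on $M$ over $k$, as it does not depend on the marked points. By Lemmas
\ref{lemmauniv} and \ref{lemmatheta}, both $\theta$ and $\Jac(ev)$ cut out the reduced divisor
$F_{cusp}$ over each $\ux \in U$. Their divisors are therefore reduced with the same support, hence
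equal. Lemma \ref{lemmadegree} gives a class in $W_{nr}(U') = W_{nr}(Y \times S)$. $\square$

\subsection{Euler numbers of twisted sections}
\label{subsecteuler}

Until the end of \S \ref{sectproof}, we assume that $k$ is perfect and infinite. This is no
restriction. Passing to the perfect closure, or from a finite field to an infinite tower of
extensions of odd degree, induces an isomorphism of Witt rings, and all our constructions commute
with base change. For such fields we define $\chi(S,\alpha)$ through this isomorphism.

Let $V$ be a smooth projective surface and $E$ a vector bundle of rank two on $V$, equipped with an
{\it orientation}, that is an isomorphism $\omega_V \otimes \det E \cong \cL^2$. Let $\Lambda$ be a
line bundle and $\sigma$ a section of $E \otimes \Lambda$ with simple zeros. At a zero $p$, the
determinant of $d_p\sigma$ lies in the fibre of $(\cL \otimes \Lambda)^2$. It defines a class
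$j_p(\sigma) \in k(p)^*/k(p)^{*2}$. For $\alpha \in W_{nr}(V)$, put
$$e(\sigma,\alpha) = \sum_{\sigma(p) = 0} \Tr_{k(p)/k} \big( \langle j_p(\sigma) \rangle \,
\alpha(p) \big).$$

\begin{lemma}
\label{lemmaeuler}
The class $e(\sigma,\alpha)$ depends neither on $\sigma$ nor on $\Lambda$.
\end{lemma}

This is a known property of Euler classes in Witt cohomology, see \cite{Lev2}. Here is a direct
proof.\\

\pf
We use the residue theorem of \cite{GHKS}: on a smooth projective curve, the traces of the residues
of a Witt class with values in rational differentials add up to zero. The residue of
$\langle u \, dt/t \rangle$ at $t = 0$ is $\langle u(0) \rangle$ and that of $\langle u \, dt \rangle$
is zero, for $u$ a unit.

Let $\Lambda'$ be sufficiently ample and $\sigma'$ a general section of $E \otimes \Lambda'$. Its
$1$-jet at any point may be prescribed freely. So its zeros are simple and distinct from those of
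$\sigma$, and the curve $Z$ defined by $\sigma \wedge \sigma' = 0$ is smooth. The same $\sigma'$ can
be used for two given sections, so it suffices to show that $e(\sigma,\alpha) = e(\sigma',\alpha)$.

On $Z$ we have $\sigma' = \phi\sigma$, where $\phi$ is a rational section of
$\Lambda' \otimes \Lambda^{-1}$. By adjunction,
$\omega_Z \cong \Lambda' \otimes \Lambda^{-1} \otimes (\cL \otimes \Lambda)^2$. Thus $\phi$ defines a
rational differential up to squares, whose zeros and poles, modulo two, are the zeros of $\sigma'$
and $\sigma$. Locally this differential is $\phi\eta$, where $dg \wedge \eta = \Omega$, the function
$g$ being $\sigma \wedge \sigma'$ in a frame of $E$ and $\Omega$ the $2$-form which, with this frame,
is sent by the orientation to the square of a generator of $\cL$.

Near a zero $p$ of $\sigma'$, choose the frame so that $\sigma = (1,0)$, and write
$\sigma' = (a,b)$ and $da \wedge db = j\Omega$. Then $g = b$, $\phi = a$ and $\eta = -da/j$. The
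residue of $\langle \phi\eta \rangle$ is $-\langle j_p(\sigma') \rangle$. Near a zero $p$ of
$\sigma$, write likewise $\sigma' = (1,0)$ and $\sigma = (a,b)$. Then $g = -b$, $\phi = 1/a$ and
$\eta = da/j$, and the residue is $\langle j_p(\sigma) \rangle$. The residue theorem applied to
$\alpha|_Z \langle \phi\eta \rangle$ gives the result. $\square$\\

The bundle $TS$ has a canonical orientation, so $\chi(S,\alpha)$ is well defined.

\begin{lemma}
\label{lemmablow}
Let $\tilde S$ be the blow up of $S$ at finitely many closed points $x_i$, and let $G \subset S$ be a
curve. There is a vector field $\tilde v$ on $\tilde S$, with values in a line bundle, whose zeros
are simple and lie neither on the exceptional divisor nor over $G$. Moreover,
$$\chi(\tilde S,\alpha) = \chi(S,\alpha) - \sum_i \Tr_{k(x_i)/k} \alpha(x_i).$$
\end{lemma}

\pf
Let $H$ be sufficiently ample, and $v$ be general among the sections of $TS \otimes H$ which vanish at
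each $x_i$ with a given non zero homothety as linear part. Its other zeros are simple and outside $G$.
At $x_i$, the determinant of $dv$ is a square. In coordinates $x$ and $y/x$ on the blow up, $v$ lifts
to $x$ times a vector field which is transversal to the exceptional divisor. Dividing by the equation
of this divisor gives $\tilde v$, whose zeros and indices are those of $v$ outside the $x_i$.
$\square$

\section{Proof of Theorem \ref{maintheo}}
\label{sectproof}

\subsection{Blowing up the configuration}

Fix an admissible $\ux$ and put $\alpha = N^d_{A \times k}(\ux,\cdot) \in W_{nr}(S)$. Let $\Sigma_i$ be
the part of $\Sigma$ sent to $x_i$ and $P_i = f^{-1}(x_i) \setminus \Sigma_i$. The curves of types 2
and 3 are smooth at $\ux$, so $P_i$ lies on fibres of type 1 and outside $\Sigma$. By Lemma
\ref{lemmauniv}, $f$ is \'etale there, and $P_i$ is finite and reduced. Along $\Sigma_i$, the ideal of
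$x_i$ generates the ideal of $\Sigma_i$, because the curves are immersed at their marked points.

Let $\tilde S$ be the blow up of $S$ at $\ux$ and $\tilde\cU$ the blow up of $\cU$ at the union of the
$P_i$. By what precedes, $f$ lifts to a morphism $\tilde f : \tilde\cU \to \tilde S$. The pull back of
the exceptional divisor of $\tilde S$ is the sum of $\Sigma$ and the exceptional divisor of
$\tilde\cU$. Hence $\Jac(\tilde f)$ has divisor $F_{cusp}$, and $\tilde f$ is finite. We also write
$\pi$ and $\theta$ for their pull backs to $\tilde\cU$.

The sections $\Jac(\tilde f)$ and $\theta$ have the same divisor. There is thus an isomorphism
$$\omega_{\tilde\cU} \otimes \det \tilde f^*T\tilde S \cong \cL^2$$
sending the first to the second, and we orient $E = \tilde f^*T\tilde S$ in this way. Lemma
\ref{lemmadegree} provides a class $\deg(\tilde f) \in W_{nr}(\tilde S)$. It agrees with $\alpha$ at the
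generic point, so it is the pull back of $\alpha$.

Denote by $\gamma_{cusp}$, $\gamma_{tan}$ and $\gamma_{red}$ the three sums in the definition of
$\Gamma^d_A$, so that $\Gamma^d_A = \gamma_{cusp} + \gamma_{tan} - \gamma_{red}$. Put
$$\gamma_P = \sum_i \sum_{p \in P_i} \Tr_{k(p)/k} \langle \theta(p) \rangle.$$

\begin{lemma}
\label{lemmatan}
One has $\sum_i \Tr_{k_i/k} \alpha(x_i) = \gamma_{tan} + \gamma_P$.
\end{lemma}

\pf
The line $T_i$ is a $k_i$-point of the exceptional curve of $\tilde S$ over $x_i$, where $\deg(\tilde f)$
takes the value $\alpha(x_i)$. By the choice of $T_i$, the map $\tilde f$ is \'etale over this point.
Its preimages on $\Sigma_i$ are the curves tangent to $T_i$. They are of type 1, with $\theta = w(C)$.
There is one more preimage on the exceptional curve over each $p \in P_i$, with residue field $k(p)$.
Now apply Lemma \ref{lemmadegree}. $\square$\\

The analogous relation over $\R$ is Proposition 3.4 of \cite{Wels1}.

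\subsection{The derivative along the fibres}

The projection $\pi : \tilde\cU \to B$ is a family of nodal curves with smooth total space. Let
$\omega_\pi$ be its relative dualizing sheaf. The composition
$\tilde f^*\Omega^1_{\tilde S} \to \Omega^1_{\tilde\cU} \to \omega_\pi$ is a section $\tau$ of
$E \otimes \omega_\pi$. At a smooth point of a fibre, it is the derivative of $\tilde f$ along this
fibre.

\begin{prop}
\label{propindex}
The zeros of $\tau$ are simple, and $e(\tau,1) = \gamma_{cusp} - \gamma_{red} - \gamma_P$.
\end{prop}

\pf
Outside $F_{cusp}$ the map $\tilde f$ is \'etale, so $\tau$ vanishes only at the nodes of the fibres.
On $F_{cusp}$ it vanishes only at the cusps.

Consider a cusp, and choose over $k(C)$ coordinates $(t,s)$ on $\cU$ and $(x,y)$ on $S$ as in Lemma
\ref{lemmacusp}. Put $\Omega = dt \wedge ds \otimes \partial_x \wedge \partial_y$. At the cusp,
$\Jac(\tilde f)/s = -6ab\lambda^2 \, \Omega$ and, by Lemma \ref{lemmatheta},
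$\theta/s = -12\lambda \, w(C)$ up to a square. The orientation thus sends $\Omega$ to
$2w(C)/(ab\lambda)$. The zero of $\tau = \partial_t f$ is simple with determinant $6ab\lambda \, \Omega$.
Hence $j(\tau) = 12 \, w(C)$, which is $3w(C)$ up to a square. The cusps contribute $\gamma_{cusp}$.

Consider now a node $q$ of a fibre. Identify $E$ with $T\tilde\cU$ near $q$ by means of $\tilde f$. Our
orientation is then $\theta$ times the canonical one. In local coordinates $\pi$ is a function $h(x,y)$
with a non degenerate critical point, and $\tau = \pm(h_y \partial_x - h_x \partial_y)$. Its zero is
simple, with determinant $h_{xx}h_{yy} - h_{xy}^2$. Up to a square this is $-\Delta$, where $\Delta$ is
the discriminant of the two branches. So $j_q(\tau) = -\Delta \, \theta(q)$.

The node created by blowing up $p \in P_i$ has residue field $k(p)$ and $\Delta = 1$. These nodes
contribute $-\gamma_P$. At the node of a fibre of type 3, Lemma \ref{lemmatheta} gives
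$j_q(\tau) = -w(C)$. The stable maps with given image $C \in \Red$ correspond to the points of the fibre
product of the normalizations of its two components. By the projection formula, their total
contribution is $-\Tr(\langle w(C) \rangle \mult(C))$. $\square$

\subsection{Proof of Theorem \ref{maintheo}}

Take the vector field $\tilde v$ of Lemma \ref{lemmablow}, with $G = f(F_{cusp})$. The map $\tilde f$ is
\'etale over its zeros. So $\tilde f^*\tilde v$ has simple zeros, and at a point $q$ over a zero $y$ of
$\tilde v$ we have $j_q(\tilde f^*\tilde v) = \theta(q) \det d_y\tilde v$. Summing first over $q$, and
using Lemmas \ref{lemmadegree}, \ref{lemmablow} and \ref{lemmatan}, we obtain
$$e(\tilde f^*\tilde v,1) = \chi(\tilde S,\alpha) = \chi(S,\alpha) - \gamma_{tan} - \gamma_P.$$
By Lemma \ref{lemmaeuler} the left hand side equals $e(\tau,1)$. Proposition \ref{propindex} now gives
$$\gamma_{cusp} + \gamma_{tan} - \gamma_{red} = \chi(S,\alpha),$$
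which is the formula of the theorem. Its right hand side does not involve $\underline{T}$.

Compute $\chi(S,\alpha)$ with a vector field $v$ chosen independently of $\ux$. Given a morphism
$\varphi : \PP^1 \to Y$ and a zero $y$ of $v$, the class $N^d_{A \times k}(\varphi(\cdot),y)$ belongs to
$W_{nr}(\PP^1_{k(y)}) = W(k(y))$. Hence $\chi(S,N^d_{A \times k}(\ux,\cdot))$ is constant along
$k$-rational curves of $Y$. Finally, if $S$ is $k$-rational, so is $Y \times S$. Then
$N^d_{A \times k} \in W(k)$, and it factors out of the sum defining $\chi(S,\alpha)$. $\square$\\

\noindent{\bf Proof of Corollary \ref{corplane}:}

The radial vector field is a section of $T\PP^2 \otimes \cO(-1)$ with a single zero, where its linear
part is the identity. So $\chi(\PP^2) = 1$. The tangent direction to a ruling of $\PP^1 \times \PP^1$
gives a twisted vector field without zeros, so $\chi(\PP^1 \times \PP^1) = 0$. The last formula follows
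from Lemma \ref{lemmablow}. $\square$

\section{Proof of Theorem \ref{theosymp}}

We follow the same plan on the real locus. Lemma \ref{lemmaeuler} is replaced by a count of cells, which
is the argument behind Quine's formula for maps of surfaces with folds and cusps \cite{Qui}. Put
$n = c_1(X)d-2$. The usual transversality arguments (see \S\S 1 and 2 of \cite{Wels1} and \S 1 of
\cite{Wels2}) show that a generic $(J,\ux)$ has the following properties.

(G1) A simple $J$-holomorphic sphere $C$ contains at most $c_1(X)[C]-1$ points of $\ux$. In particular
$c_1(X)[C] \geq 1$.

(G2) If equality holds, $C$ is immersed, and its singularities are transversal double points outside
$\ux$. Two distinct such curves which share no point of $\ux$ meet transversally at smooth points.

(G3) The real simple spheres of class $d$ through $\ux$ are immersed, except for isolated ones. These
have one real ordinary cusp and transversal double points, all outside $\ux$.

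We also assume that no $T_i$ is tangent to a curve which is cuspidal, reducible or singular at a point of
$\ux$, and that the curves of $\Tan$ are nodal.

\subsection{The real moduli space}

Let $\cM$ be the space of real genus zero stable maps of class $d$, with marked points sent to $\ux$,
whose source has a real point and which are of one of the following two kinds. Either the source is
irreducible and the map is simple, or there are two components, each simple and immersed, which are
transversal at the node.

The elements of the second kind correspond to pairs $(C,p)$, where $C \in \Red$ and $p$ is a real point
common to its components. When $c_1(X)d = 2$ there are also the pairs $(C',p)$, where $C'$ is real,
$2[C'] = d$ and $p$ is a real double point of $C'$. The source then consists of two copies of the
normalization of $C'$, glued at the two different preimages of $p$. None of these maps has an
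automorphism. We say that such a map is {\it split} if the real structure preserves each component, and
{\it non split} otherwise. It is non split exactly when $p$ is an isolated real double point.

\begin{lemma}
\label{lemmacompact}
The space $\cM$ is a compact one dimensional manifold, whose boundary consists of the non split maps. The
real part $\cU$ of its universal curve is a closed surface. The fibres of $\cU \to \cM$ are circles, except
for a figure eight over each split map and a point over each non split map.
\end{lemma}

\pf
Consider a Gromov limit of irreducible elements of $\cM$. By (G1), its image cycle satisfies
(\ref{eqdim}). If this cycle is reduced, the limit belongs to $\cM$ by (G2). Otherwise $n = 0$ and the
cycle is $2C'$ with $c_1(X)[C'] = 1$.

In the latter case, suppose that the limit factors through the normalization of $C'$. Extend this
normalization to a local diffeomorphism from a disc bundle to $X$, and pull back $J$. Curves close to the
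limit lift to the disc bundle, in twice the class of the zero section. The zero section has square $-1$, so
by positivity of intersections these curves are contained in it and are not simple. This is a
contradiction. So the limit consists of two copies of the normalization glued at different branches of a
double point, and it belongs to $\cM$. As there are finitely many maps of the second kind, $\cM$ is compact.

At an irreducible curve, the normal sheaf twisted by $-\uz$ is as in the proof of Lemma \ref{lemmauniv}.
Automatic transversality \cite{HLS} shows that $\cM$ is smooth of dimension one there, see also \S 1 of
\cite{Wels1}.

At a map of the second kind, both components are regular and rigid with their constraints. The gluing
theorem (\cite{Sik}, Theorem $1'$ and Proposition $1'$; see \cite{Wels1}, Proposition 2.14, for the real
case) then parametrizes the nearby stable maps through $\ux$ by one small number $\epsilon \in \C$. The
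source is given by $zz' = \epsilon$ near the node, the maps depend continuously on $\epsilon$, in the $C^1$
sense away from the node, and the construction can be made equivariant. In the split case the real points
are those with $z,z' \in \R$, and both signs of $\epsilon$ occur. In the non split case they are those with
$z' = \bar z$, and $\epsilon = |z|^2 \geq 0$. In both cases they form a disc. $\square$

\subsection{The evaluation map and its local degrees}

Let $f : \cU \to \R X$ be the evaluation map. On an immersed irreducible curve, the normal part of a non
zero tangent vector to $\cM$ solves a Cauchy--Riemann equation in a line bundle of degree $n$, and vanishes
at $\uz$. Its zeros count positively \cite{HLS}, so they are simple and there are no others. On such a fibre,
the Jacobian of $f$ therefore vanishes only at the real marked points, and simply.

For each real point $x_i$, let $P_i$ be the set of unmarked points of $\cU$ sent to $x_i$. It lies on
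immersed irreducible fibres, where $f$ is a local diffeomorphism, so it is finite. Let $L$ be the real blow
up of $\R X$ at the real points of $\ux$, and $\tilde\cU$ the real blow up of $\cU$ at the union of the $P_i$.
Then $f$ lifts to a continuous map $\tilde f : \tilde\cU \to L$. It is a local diffeomorphism along the
immersed irreducible fibres.

For such a fibre $u$, let $m$ be the intersection number modulo two of $\R X$ with the image of an open
hemisphere of the source, and put $\varepsilon(u) = (-1)^m$. This is well defined and locally constant.
Indeed $u(z) \in \R X$ implies $u(z) = u(\bar z)$, which cannot happen for $z$ non real and close to the
equator. For a nodal curve $C$, we have $\varepsilon = (-1)^{m(C)}$.

\begin{lemma}
\label{lemmared}
Along the fibre over a map $u_0$ of the second kind, $\tilde f$ is a local homeomorphism, and $\varepsilon$
extends to a function which is constant near $u_0$. For a pair $(C,p)$ its value is $(-1)^{m(C)}$ in the
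split case and $-(-1)^{m(C)}$ in the non split case. For a pair $(C',p)$ it is $+1$.
\end{lemma}

\pf
The map $u_0$ is locally an embedding of its nodal source. It thus extends to a local diffeomorphism from a
plumbing $Q$ of two disc bundles to $X$. Pull back $J$ to $Q$. The nearby curves lift to $Q$, pass through the
$n$ marked points of the source, and lie in a class with first Chern number $n+2$ and square
$$(c_1(X)d_1-2) + (c_1(X)d_2-2) + 2 = n.$$
By the adjunction formula these lifts are embedded. Two distinct ones, the lift of $u_0$ included, meet only at
the $n$ marked points, and transversally. Hence $\tilde f$ is locally injective near the fibre. By invariance
of domain it is a local homeomorphism.

Since the lifts are embedded, their hemispheres do not meet the preimage of $\R X$ near the equator, uniformly
as they converge to $u_0$. In the split case, a hemisphere converges to the union of one hemisphere of each
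component. So $m$ is the sum of the masses of the components, that is $m(C)$ or $2m(C')$.

In the non split case, a hemisphere converges to one component $C_1$ with the node removed. At the node, this
component is transversal to $\R X$, so $m = [C_1] \cdot [\R X] - 1$ modulo two. For a pair $(C,p)$, the real
points of $C_1$ are exactly the isolated real double points of $C$, and $m = m(C)-1$. For a pair $(C',p)$, we
use the congruence $a \cdot [\R X] = a \cdot (c_X)_*a$ modulo two, valid for every class $a$. It gives
$[C'] \cdot [\R X] = [C']^2 = c_1(X)[C'] = 1$ modulo two, and $m$ is even. $\square$\\

Let $F_{cusp} \subset \tilde\cU$ be the union of the cuspidal fibres. Outside $F_{cusp}$, we declare the local
degree of the local homeomorphism $\tilde f$ to be $\varepsilon$.

\begin{lemma}
\label{lemmafold}
This relative orientation of $\tilde f$ extends across $F_{cusp}$. At the cusp of a curve $C$ the local degree
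is $(-1)^{m(C)}$. At the other points of $F_{cusp}$, the map $\tilde f$ is topologically a fold, with local
degree zero.
\end{lemma}

\pf
The tangent space of $\cM$ at $C$ is spanned by the torsion section of the normal sheaf. Lemma \ref{lemmacusp}
thus applies to $f$ near the cusp. By the adjunction formula, each nearby curve has exactly one double point
near the cusp. It is real, and by part 3) of that lemma it is non isolated exactly when $\lambda s < 0$. So
$\varepsilon = (-1)^{m(C)}$ on this side, and $\varepsilon$ has the opposite sign on the other (compare
\cite{Wels1}, Proposition 2.16).

By part 1), the Jacobian changes sign across the fibre near the cusp. The Jacobian of $\tilde f$ does not vanish
on the nearby fibres, so it changes sign all along the fibre. As $\varepsilon$ changes sign too, the relative
orientation extends.

Away from the cusp, $\tilde f$ is an immersion on the fibre. In suitable coordinates it reads
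$(t,s) \mapsto (t,g(t,s))$, where $g(t,0) = 0$ and $\partial_s g$ has opposite signs for $s > 0$ and $s < 0$. This
is a topological fold. The local degree at the cusp is given by part 4) of Lemma \ref{lemmacusp}. $\square$

\subsection{Proof of Theorem \ref{theosymp}}

The map $\tilde f$ between closed surfaces is relatively oriented and has finite fibres. The sum of its local
degrees over a point of $L$ thus depends only on the component $L_j$ containing this point. Over a generic point
$y \in (\R X)_j$, it is the signed count of real rational curves through $\ux$ and $y$, that is $\chi^d_{r^j}$.

The image $\tilde f(F_{cusp})$ is a finite graph. Triangulate $L$ so that this graph is a subcomplex and its
singular points, cusps included, are vertices. By Lemma \ref{lemmafold}, the preimage of each open edge or face is
a finite covering of it. This divides $\tilde\cU$ into open cells, on each of which the local degree is constant.
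Add up the local degrees of these cells, with the sign $(-1)^{\dim}$. Grouping them by their images, we get
$$\sum_j \chi(L_j) \, \chi^d_{r^j} = \sum_j \big( \chi((\R X)_j) - r_j \big) \chi^d_{r^j}.$$

Now group them in $\tilde\cU$. The cells of $F_{cusp}$ contribute $\sum_{C \in \Cusp} (-1)^{m(C)}$. The others
contribute the sum, over the components of $\tilde\cU \setminus F_{cusp}$, of $\varepsilon$ times the Euler
characteristic with compact supports. We compute it along the fibres of $\cU \to \cM$. A circle contributes zero,
a figure eight $-\varepsilon$, a point $+\varepsilon$, and each blown up point $-\varepsilon$. By Lemma
\ref{lemmared}, a pair $(C,p)$ contributes $-(-1)^{m(C)}$, whether it is split or not. A pair $(C',p)$ contributes
$+1$ if $p$ is isolated and $-1$ otherwise. Putting $\gamma_P = \sum_i \sum_{p \in P_i} \varepsilon(p)$, we obtain
$$\sum_{C \in \Cusp} (-1)^{m(C)} - \sum_{C \in \Red} (-1)^{m(C)} \mult(C) + D^d(J) - \gamma_P =
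\sum_j \big( \chi((\R X)_j) - r_j \big) \chi^d_{r^j}.$$

Finally, compute the degree of $\tilde f$ over the points $T_i$ of the exceptional circles of $L$. As in Lemma
\ref{lemmatan}, this gives
$$\sum_{C \in \Tan} (-1)^{m(C)} + \gamma_P = \sum_j r_j \, \chi^d_{r^j}.$$
The sum of these two equalities is the formula of the theorem. The invariance statements follow from the
invariance of the integers $\chi^d_{r^j}$, proved in \cite{Wels1}. $\square$

\end{document}
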